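\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\SR}{{\mathcal S}({\mathbb R})}

\title{Spectra of polynomial composition operators on ${\mathcal S}({\mathbb R})$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fern\'andez, Galbis and Jord\'a proved that composition with a real polynomial of degree at least two, acting on the Schwartz space, has spectrum $\{0\}$ if it is mean ergodic, and that otherwise its spectrum contains the punctured closed unit disc. We give a short self-contained proof, in which no derivative of an iterate of the polynomial has to be bounded. The first assertion comes from a single chain rule inequality, and the second from the fact that Schwartz functions have bounded variation. We also recover their results on quadratic and cubic polynomials, settle the cubic case they left open, and determine the spectrum in every degree.
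\end{abstract}

\section{Introduction}

The smooth maps $\varphi:\R\to\R$ for which $C_\varphi f=f\circ\varphi$ defines an operator on the Schwartz space $\SR$ were characterized by Galbis and Jord\'a \cite{GJ}. They include all non-constant polynomials. The dynamics of these operators has since been investigated in \cite{FGJ1,AJK,Ariza}, among other papers. Fern\'andez, Galbis and Jord\'a computed the spectra of translations and dilations in \cite{FGJ1}, and turned to polynomials of higher degree in \cite{FGJ2}. Their main result is the following dichotomy.

\begin{theorem}[{\cite[Theorems 2.5 and 2.8, Corollary 2.9]{FGJ2}}]\label{th:main}
Let $\varphi$ be a real polynomial of degree at least two.
\begin{itemize}
\item[(a)] If $\varphi$ has no real fixed point, then $C_\varphi$ is mean ergodic and $\sigma(C_\varphi)=\{0\}$.
\item[(b)] If $\varphi$ has a real fixed point, then $C_\varphi$ is not mean ergodic and $\Dbar\setminus\{0\}\subset\sigma(C_\varphi)$.
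\end{itemize}
\end{theorem}

The proof of (a) in \cite{FGJ2} depends on the description of power bounded composition operators in \cite{FGJ1}, hence on bounds for every derivative of every iterate of $\varphi$, and on the doubly exponential growth of the iterates. Decay of the powers of $C_\varphi$ in case (a) was later studied by Asensio, Jord\'a and Kalmes \cite[Theorem 5.10]{AJK}, who allow weights, and by Ariza \cite[Section 5]{Ariza}. These papers also work with derivatives of the iterates. The proof of (b) in \cite{FGJ2} iterates a local inverse at an extreme fixed point of $\varphi$ or $\varphi\circ\varphi$. It needs two lemmas and distinguishes three cases, according to the degree and the leading coefficient.

\medskip
Our purpose is to prove Theorem \ref{th:main} directly. The whole proof consists of Lemma \ref{lem:step}, Theorems \ref{th:nofixed} and \ref{th:fixed}, and Corollary \ref{cor:ergodic}. For (a) we choose the norms of $\SR$ so that one application of $C_\varphi$ costs, pointwise, a factor which vanishes at infinity. This inequality loses neither derivatives nor weights, so it can be iterated. For (b) we keep from \cite{FGJ2} the idea of iterating the resolvent equation with a bump function on the right-hand side. However, we put the bump far from the origin and look at the total variation of the solution. The fixed point then enters only through the intermediate value theorem, and there are no cases.

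\medskip
The spectrum is determined completely in \cite{FGJ2} for quadratic polynomials and for cubic polynomials with positive leading coefficient. Most of the work goes into separate estimates for the iterates of $x^2+\frac14$ and $x+x^3$. Lemma \ref{lem:step} replaces these estimates too, and both classifications are reproved in Theorems \ref{th:quadratic} and \ref{th:cubicplus}. Theorem \ref{th:cubicminus} covers all cubic polynomials with negative leading coefficient, for which \cite{FGJ2} has partial results. The last section treats arbitrary degree. We do not consider the non-polynomial symbols of \cite[Section 5]{FGJ2}.

\medskip
Several of our tools are familiar in other settings. Composition operators on Banach spaces of differentiable functions are commonly compared with weighted composition operators acting on derivatives, and eigenvectors of their adjoints are built from point masses along orbits. See Kitover \cite{K1,K2} and the work of Antonevich and others cited in \cite{K2}. The rescaling of derivatives and the compactness argument in Theorem \ref{th:upper} are standard devices in dynamics.

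\medskip
Throughout, $\varphi$ is a real polynomial of degree $d\geq2$, and $\varphi_n$ is its $n$-th iterate, with $\varphi_0(x)=x$. Fixed points, periodic points and orbits are real unless we say otherwise. A point $a$ with $\varphi_p(a)=a$ is \emph{repelling} if $|\varphi_p'(a)|>1$. Functions in $\SR$ are complex valued, and ${\mathbb D}$ is the open unit disc. By the open mapping theorem, $\lambda$ lies outside the spectrum $\sigma(C_\varphi)$ exactly when $\lambda I-C_\varphi$ is bijective. The operator is \emph{mean ergodic} if $\frac1n\sum_{j=1}^nC_\varphi^jf$ converges for every $f\in\SR$.

\medskip
We shall quote two classical theorems. They are used only in Section \ref{sec:general}, and none of the results of \cite{FGJ2} reproved here depends on them.

\begin{theorem}[{Fatou; see \cite[\S13]{Milnor}}]\label{th:fatou}
A complex polynomial of degree at least two has only finitely many non-repelling periodic points in $\C$.
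\end{theorem}

\begin{theorem}[Coppel \cite{Coppel}]\label{th:coppel}
If a continuous map of a compact interval into itself has no point of least period two, then all its orbits converge.
\end{theorem}

\section{Polynomial symbols}

If $\ell$ is an affine bijection of $\R$, the polynomials $\varphi$ and $\ell\circ\varphi\circ\ell^{-1}$ are called \emph{linearly equivalent}. They induce similar operators, so either may be replaced by the other.

For an integer $k\geq0$ and $0<\varepsilon\leq1$ put
$$
N_{k,\varepsilon}f(x)=(1+|x|)^{k+1}\max_{0\leq j\leq k}\varepsilon^j|f^{(j)}(x)|,
\qquad
\|f\|_{k,\varepsilon}=\sup_{x\in\R}N_{k,\varepsilon}f(x).
$$
These norms define the topology of $\SR$, and those with the same $k$ are equivalent. Until Theorem \ref{th:upper} we only need $\varepsilon=1$. If $\lambda\neq0$ and the Neumann series
\begin{equation}\label{eq:neumann}
\sum_{n=0}^\infty\lambda^{-n-1}C_\varphi^nf
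\end{equation}
converges for every $f\in\SR$, then it defines a two-sided inverse of $\lambda I-C_\varphi$.

\begin{lemma}\label{lem:step}
Given $k$ and $\varepsilon$, there is a continuous function $w\geq0$ on $\R$, vanishing at infinity, such that for all $f\in\SR$ and $n\geq1$
\begin{equation}\label{eq:product}
\|C_\varphi^nf\|_{k,\varepsilon}\leq\|f\|_{k,\varepsilon}\,\sup_{x\in\R}\,\prod_{j=0}^{n-1}w(\varphi_j(x)).
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
(f\circ\varphi)^{(j)}=\sum_{i=0}^jP_{j,i}\cdot(f^{(i)}\circ\varphi),\qquad P_{j,j}=(\varphi')^j.
\end{equation}
The $P_{j,i}$ are polynomials of degree at most $j(d-1)$, since each differentiation either differentiates a coefficient or multiplies it by $\varphi'$. Hence
$$
N_{k,\varepsilon}(f\circ\varphi)(x)\leq w(x)\,N_{k,\varepsilon}f(\varphi(x)),
$$
where
\begin{equation}\label{eq:w}
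w(x)=\left(\frac{1+|x|}{1+|\varphi(x)|}\right)^{k+1}\max_{0\leq j\leq k}\,\sum_{i=0}^j\varepsilon^{j-i}|P_{j,i}(x)|.
\end{equation}
Applying this inequality $n$ times gives (\ref{eq:product}). As $|x|\to\infty$, the first factor in (\ref{eq:w}) is $O(|x|^{-(k+1)(d-1)})$ and the second is $O(|x|^{k(d-1)})$. So $w(x)\to0$.
\end{proof}

\begin{theorem}\label{th:nofixed}
If $\varphi$ has no fixed point, then $C_\varphi^nf\to0$ for every $f\in\SR$, and $\sigma(C_\varphi)=\{0\}$.
\end{theorem}

\begin{proof}
The polynomial $\varphi(x)-x$ has no real zero. Passing to $-\varphi(-x)$ if necessary, we may assume that it is positive. Then $\varphi$ has even degree and positive leading coefficient, and there are $\delta>0$ and $b\in\R$ with $\varphi(x)\geq x+\delta$ and $\varphi(x)\geq b$ for all $x$. Thus
$$
\varphi_j(x)\geq b+(j-1)\delta\qquad(x\in\R,\ j\geq1).
$$
Fix $k$ and take $w$ from Lemma \ref{lem:step}, with $\varepsilon=1$. Then $s_j=\sup_xw(\varphi_j(x))$ tends to $0$, and
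$$
\|C_\varphi^nf\|_{k,1}\leq s_0s_1\cdots s_{n-1}\|f\|_{k,1}.
$$
Therefore $C_\varphi^nf\to0$, and by the ratio test (\ref{eq:neumann}) converges for every $\lambda\neq0$. Finally, $0\in\sigma(C_\varphi)$ because $C_\varphi$ annihilates the functions supported in $(-\infty,b)$.
\end{proof}

\begin{theorem}\label{th:fixed}
If $\varphi$ has a fixed point and $0<|\lambda|\leq1$, then $\lambda I-C_\varphi$ is not surjective.
\end{theorem}

\begin{proof}
Choose $R>0$ such that
\begin{equation}\label{eq:escape}
|\varphi(x)|\geq|\lambda\varphi(x)|\geq2|x|\qquad\text{for }|x|\geq R.
\end{equation}
An orbit visits $U=\{x:R<|x|<2R\}$ at most once, so the open sets $U_n=\varphi_n^{-1}(U)$, $n\geq0$, are pairwise disjoint. Let $g$ be a smooth function with compact support in $U$ and $g(\pm\frac32R)=1$.

The function $|\varphi_n|$ is unbounded, and it is smaller than $R$ at the fixed point. So it takes the value $\frac32R$, and $g\circ\varphi_n$ takes both values $0$ and $1$. As the support of $g\circ\varphi_n$ lies in $U_n$, we get
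\begin{equation}\label{eq:variation}
\int_{U_n}|(g\circ\varphi_n)'|\geq1\qquad(n\geq0).
\end{equation}

Suppose that $\lambda f-f\circ\varphi=g$ with $f\in\SR$. By iteration,
$$
f(x)=\sum_{j=0}^{m-1}\lambda^{-j-1}g(\varphi_j(x))+\lambda^{-m}f(\varphi_m(x)).
$$
Let $x\in U_n$ and let $m\to\infty$. Only $j=n$ contributes to the sum. The last term tends to $0$, because $yf(y)$ is bounded and $|\lambda^m\varphi_m(x)|\to\infty$ by (\ref{eq:escape}). Hence $f=\lambda^{-n-1}g\circ\varphi_n$ on $U_n$, and (\ref{eq:variation}) gives
$$
\int_\R|f'|\geq\sum_{n=0}^\infty\int_{U_n}|f'|\geq\sum_{n=0}^\infty|\lambda|^{-n-1}=\infty.
$$
This is impossible for $f\in\SR$.
\end{proof}

\begin{corollary}\label{cor:ergodic}
The following are equivalent: $\varphi$ has no fixed point; $\sigma(C_\varphi)=\{0\}$; $C_\varphi$ is mean ergodic.
\end{corollary}

\begin{proof}
By the two theorems, it remains to exclude mean ergodicity when there is a fixed point. Take $g$ as in the last proof, with $\lambda=1$, and let $h_n=\frac1n\sum_{j=1}^ng\circ\varphi_j$. The summands have disjoint supports. So $h_n\to0$ uniformly, while $\int_\R|h_n'|\geq1$ by (\ref{eq:variation}). Thus $(h_n)$ has no limit in $\SR$.
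\end{proof}

This completes the proof of Theorem \ref{th:main}. To compute spectra exactly we must also decide what happens for $\lambda=0$ and for $|\lambda|>1$. The answer for $\lambda=0$ is \cite[Proposition 2.3(c)]{FGJ2}, and we include a direct proof.

\begin{proposition}\label{pr:zero}
$C_\varphi$ is bijective exactly when $\varphi'$ has no real zero.
\end{proposition}

\begin{proof}
If $\varphi'(c)=0$, then $(C_\varphi f)'(c)=0$ for all $f$, so $C_\varphi$ is not onto. If $\varphi'$ has no real zero, then $\varphi$ is a diffeomorphism of $\R$ and $C_\varphi$ is injective. Moreover $D=\frac1{\varphi'}\frac{d}{dx}$ maps $\SR$ into itself, since $1/\varphi'$ is a rational function without real poles. Given $g\in\SR$, put $f=g\circ\varphi^{-1}$. At $y=\varphi(x)$ we have $y^mf^{(j)}(y)=\varphi(x)^mD^jg(x)$, which is bounded for all $m,j\geq0$. So $f\in\SR$ and $C_\varphi f=g$.
\end{proof}

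\begin{theorem}\label{th:upper}
If every bounded orbit of $\varphi$ converges and no fixed point is repelling, then $\sigma(C_\varphi)\subset\Dbar$.
\end{theorem}

\begin{proof}
Let $|\lambda|>r>1$ and fix $k$. At a fixed point $a$, (\ref{eq:w}) shows that $w(a)$ tends to $\max_{0\leq j\leq k}|\varphi'(a)|^j=1$ as $\varepsilon\to0$. Choose $\varepsilon$ so that $w<r$ at each of the finitely many fixed points. Every orbit tends either to a fixed point or, in modulus, to infinity. Hence the bounded continuous functions
$$
W_0=1,\qquad W_n(x)=r^{-n}\prod_{j=0}^{n-1}w(\varphi_j(x))
$$
tend to $0$ pointwise. The open sets $\{W_n<1\}$, $n\geq1$, therefore cover $\R$. The first has compact complement, so for some $L$ the first $L$ of them cover $\R$.

Given $m\geq L$ and $x\in\R$, pick $1\leq n\leq L$ with $W_n(x)<1$. Then
$$
W_m(x)=W_n(x)\,W_{m-n}(\varphi_n(x))\leq\max_{i<m}\,\sup W_i.
$$
By induction, all the $W_m$ are bounded by $M=\max_{i<L}\sup W_i$. Now (\ref{eq:product}) gives $\|C_\varphi^mf\|_{k,\varepsilon}\leq Mr^m\|f\|_{k,\varepsilon}$. Since $k$ was arbitrary, (\ref{eq:neumann}) converges in $\SR$.
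\end{proof}

The next result extends \cite[Theorem 2.10]{FGJ2}, which concerns a repelling fixed point where all derivatives of $\varphi$ are non-negative.

\begin{theorem}\label{th:repelling}
If $\varphi$ has a repelling periodic point, then $\C\setminus\{0\}\subset\sigma(C_\varphi)$.
\end{theorem}

\begin{proof}
There is a fixed point, since otherwise all orbits would be strictly monotone. By Theorem \ref{th:fixed} we may therefore assume $|\lambda|>1$.

Let $\varphi_p(a)=a$ with $|\varphi_p'(a)|>1$, and let $O$ be the orbit of $a$. The local inverse $\psi$ of $\varphi_p$ at $a$ is a contraction of a compact interval $V$ centred at $a$. There are only countably many periodic points, so we can take a non-periodic $x_0\in V$. The formula $x_{j-mp}=\varphi_j(\psi_m(x_0))$, $j,m\geq0$, defines a sequence $(x_n)_{n\in{\mathbb Z}}$ with $\varphi(x_n)=x_{n+1}$, and $x_n\neq x_0$ for $n\neq0$. Since $\varphi_0,\dots,\varphi_{p-1}$ are Lipschitz on $V$, there are $K>0$ and $0<\theta<1$ with
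$$
\operatorname{dist}(x_{-n},O)\leq K\theta^n\qquad(n\geq0).
$$

Choose $k$ with $|\lambda|\theta^k<1$. Let $F$ be the space of all $f\in\SR$ such that $f,f',\dots,f^{(k-1)}$ vanish on $O$. For $f\in F$, Taylor's formula bounds $|f(x_{-n})|$ by a constant times $\theta^{kn}$, so the series
$$
u(f)=\sum_{n\in{\mathbb Z}}\lambda^{-n}f(x_n)
$$
converges absolutely. By (\ref{eq:chain}), $F$ is invariant under $T=\lambda I-C_\varphi$, and shifting the index shows that $u$ vanishes on $T(F)$. But $u$ does not vanish on $F$. Indeed, if $f\in F$ and $f(x_0)=1$, then $u\big(e^{-m(x-x_0)^2}f\big)\to1$ as $m\to\infty$, by dominated convergence. Hence $T(F)\neq F$.

If $T$ were surjective, the map it induces on the finite-dimensional space $\SR/F$ would be surjective, hence injective. Every preimage of an element of $F$ would then lie in $F$, and we would have $T(F)=F$. So $\lambda\in\sigma(C_\varphi)$.
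\end{proof}

\section{Quadratic polynomials}

Conjugation by $\ell(x)=a_2x+\frac{a_1}2$ turns $a_0+a_1x+a_2x^2$, where $a_2\neq0$, into $x^2+c$ with $c=a_0a_2+\frac{a_1}2-\frac{a_1^2}4$. The following is therefore the classification in \cite[Theorem 3.4]{FGJ2}.

\begin{theorem}\label{th:quadratic}
For $\varphi(x)=x^2+c$, the spectrum of $C_\varphi$ is
\begin{itemize}
\item[(a)] $\{0\}$ if $c>\frac14$,
\item[(b)] $\Dbar$ if $c=\frac14$,
\item[(c)] $\C$ if $c<\frac14$.
\end{itemize}
\end{theorem}

\begin{proof}
The origin is always in the spectrum, by Proposition \ref{pr:zero}. In (a) there is no fixed point, and Theorem \ref{th:nofixed} applies. In (b) we have $\varphi(x)-x=(x-\frac12)^2$, so all orbits are monotone. The only fixed point is $\frac12$, where $\varphi'=1$, and Theorems \ref{th:fixed} and \ref{th:upper} apply. In (c) the derivative at the larger fixed point is $1+\sqrt{1-4c}>1$, and Theorem \ref{th:repelling} applies.
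\end{proof}

\section{Cubic polynomials}

We begin with the case treated in \cite[Theorem 4.1]{FGJ2}.

\begin{theorem}\label{th:cubicplus}
Suppose that $d=3$ and the leading coefficient is positive. If $\varphi(x)-x$ has a triple zero, then $\sigma(C_\varphi)=\Dbar\setminus\{0\}$. Otherwise $\C\setminus\{0\}\subset\sigma(C_\varphi)$.
\end{theorem}

\begin{proof}
The polynomial $\varphi(x)-x$ passes from negative to positive values at some zero $a$, which is simple or triple. If it is simple, then $\varphi'(a)>1$ and Theorem \ref{th:repelling} applies. If it is triple, then $\varphi(x)=x+\alpha(x-a)^3$ with $\alpha>0$. In this case $\varphi'\geq1$, all orbits are monotone, and $\varphi'=1$ at the only fixed point. We conclude by Theorems \ref{th:fixed} and \ref{th:upper} and Proposition \ref{pr:zero}.
\end{proof}

A translation, a dilation and, if necessary, a reflection bring any cubic polynomial with negative leading coefficient to the form in the next theorem. The case $B=0$ is \cite[Proposition 4.2]{FGJ2}.

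\begin{theorem}\label{th:cubicminus}
Let $\varphi(x)=-x^3+Ax+B$ with $B\geq0$. If
\begin{equation}\label{eq:arc}
(A,B)=(3t^2-1,\ 2t-2t^3)\quad\text{for some }0\leq t\leq\tfrac13,
\end{equation}
then $\sigma(C_\varphi)=\Dbar\setminus\{0\}$. Otherwise the spectrum is $\C\setminus\{0\}$ for $A<0$, and $\C$ for $A\geq0$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:zero}, the origin is in the spectrum exactly when $A\geq0$. If $A<-1$, then $\varphi'<-1$ everywhere, so there is a repelling fixed point and Theorem \ref{th:repelling} applies. We may thus write $A=3t^2-1$ with $t\geq0$. Put
$$
h(s)=s^3-(3t^2+1)s+B,\qquad\text{so that}\qquad h(2t)=2t^3-2t+B=\varphi(t)-t.
$$
Let $x\neq y$ and $s=x+y$. Subtracting and adding the equations $\varphi(x)=y$ and $\varphi(y)=x$, we see that they are equivalent to $xy=s^2-3t^2$ and $h(s)=0$. The first of these says that $(x-y)^2=3(4t^2-s^2)$. So the orbits of least period two correspond to the zeros of $h$ in $(-2t,2t)$. For such an orbit, substitution gives
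\begin{equation}\label{eq:multiplier}
\varphi'(x)\varphi'(y)=A^2-3A(s^2-2xy)+9(xy)^2=1-3(4t^2-s^2)h'(s).
\end{equation}

If $h(2t)>0$, then $\varphi$ has a fixed point in $(t,\infty)$, where $\varphi'<-1$. If $h$ is negative somewhere in $[0,2t]$, then it has a zero $s\in[0,2t)$ with $h'(s)<0$, because $h(0)\geq0$ and $h$ is convex on $[0,\infty)$. By (\ref{eq:multiplier}) the corresponding orbit is repelling. In both cases Theorem \ref{th:repelling} applies. In the remaining case $h\geq0$ on $[0,2t]$ and $h(2t)=0$. Then $h'(2t)=9t^2-1\leq0$, and (\ref{eq:arc}) holds.

Conversely, assume (\ref{eq:arc}). Then $\varphi$ is decreasing, its only fixed point is $t$, and $\varphi'(t)=-1$. Since $h(2t)=0$ and $h'<0$ on $(-2t,2t)$, there is no orbit of least period two. Thus $\varphi_2$ is increasing and fixes only $t$, so the even and the odd terms of any bounded orbit of $\varphi$ converge to $t$. Theorems \ref{th:fixed} and \ref{th:upper} finish the proof.
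\end{proof}

\section{Polynomials of arbitrary degree}\label{sec:general}

The two theorems quoted in the introduction show that no further spectra occur in higher degree.

\begin{theorem}\label{th:general}
For every real polynomial $\varphi$ of degree at least two, the set $\sigma(C_\varphi)\setminus\{0\}$ is
\begin{itemize}
\item[(a)] empty, if $\varphi$ has no fixed point,
\item[(b)] $\Dbar\setminus\{0\}$, if $\varphi$ has a fixed point but no repelling periodic point,
\item[(c)] $\C\setminus\{0\}$, if $\varphi$ has a repelling periodic point.
\end{itemize}
The origin belongs to $\sigma(C_\varphi)$ exactly when $\varphi'$ has a real zero.
\end{theorem}

\begin{proof}
Only the inclusion $\sigma(C_\varphi)\subset\Dbar$ in (b) remains to be proved. In that case $\varphi$ has finitely many real periodic points, by Theorem \ref{th:fatou}. Let $p$ be an even common multiple of their periods. Take $R>0$ with $|\varphi(x)|\geq2|x|$ for $|x|\geq R$, and define a continuous map of $[-R,R]$ into itself by
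$$
\tau(x)=\max\{-R,\min\{R,\varphi(x)\}\}.
$$
It maps $\{-R,R\}$ into itself. So a periodic orbit of $\tau$ either lies in $\{-R,R\}$, or lies in $(-R,R)$ and is a periodic orbit of $\varphi$. In both cases its period divides $p$. Hence $\tau_p$ has no point of least period two, and its orbits converge by Theorem \ref{th:coppel}.

If $x$ has a bounded orbit under $\varphi_p$, then its orbit under $\varphi$ stays in $(-R,R)$ and agrees with its orbit under $\tau$. Therefore $\varphi_p$ satisfies the hypotheses of Theorem \ref{th:upper}, and $\lambda^pI-C_\varphi^p$ is bijective for $|\lambda|>1$. Since $\lambda I-C_\varphi$ is both a left and a right factor of this operator, it is bijective too.
\end{proof}

\end{document}
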